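\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\wgl}{w.gl.dim}

\theoremstyle{plain}
\newtheorem{IntroThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
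\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title[A short proof of the cluster Morita theorem]{Fundamental functors and a short proof of the cluster Morita theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster tilting, differential graded categories, fundamental domain, Auslander correspondence}

\begin{document}

\begin{abstract}
We give a short proof of Tomonaga's cluster Morita theorem, which matches $d$-stable dg categories with pretriangulated dg categories carrying a $d$-cluster tilting subcategory. The proof covers every commutative base ring and every $d\geq1$, and it includes the fundamental domain. We isolate two conditions on a triangle functor which hold for both functors occurring in the theorem. They force a twisted complex to be left $d$-exact, or right $d$-exact, precisely when the functor annihilates it. The Auslander correspondence for $d$-stable dg categories, an input of the original proof, is obtained as a consequence.
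\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The cluster category of an acyclic quiver was first built as an orbit category \cite{BMRRT}. Amiot \cite{Ami09} for $d=2$, and then Guo \cite{Guo11} for general $d$, replaced the orbit construction by a Verdier quotient. They start from a connective $(d+1)$-Calabi--Yau dg algebra $A$ with $H^0A$ finite dimensional, and divide $\per A$ by the modules whose total cohomology is finite dimensional. In the quotient, $A$ becomes $d$-cluster tilting and every object has a representative built from $A,A[1],\ldots,A[d-1]$.

Which categories with a cluster tilting subcategory are cluster categories? Keller and Reiten gave an answer in the acyclic case \cite{KR08}. Tomonaga \cite{Tom26} recently showed that all idempotent-complete algebraic ones are, once Calabi--Yau dg algebras are replaced by the $d$-stable dg categories of Mochizuki and Nakaoka \cite{MN26}. The purpose of this paper is to prove his theorem by a short and elementary argument.

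\subsection*{Cluster Morita theory and the Auslander correspondence}

Fix a commutative ring $k$ and an integer $d\geq1$. A full subcategory $\cU$ of a triangulated category $\cT$ is \emph{$d$-cluster tilting} if each object of $\cT$ has a right and a left $\cU$-approximation and, for $C\in\cT$,
\begin{align*}
C\in\cU&\iff\cT(\cU,C[i])=0\text{ for }0<i<d\\
&\iff\cT(C,\cU[i])=0\text{ for }0<i<d.
\end{align*}
By a \emph{$d$-cluster tilting pair} $(\cC,\cM)$ we mean a pretriangulated dg category $\cC$ with $H^0\cC$ idempotent complete, together with a full dg subcategory $\cM\subseteq\tau^{\leq0}\cC$ such that $H^0\cM$ is $d$-cluster tilting in $H^0\cC$.

On the other side, let $\cM$ be a connective dg category with $H^0\cM$ additive and idempotent complete. It is \emph{$d$-stable} if it has homotopy $d$-kernels and $d$-cokernels and its left and right $d$-exact twisted complexes are the same (Definition~\ref{def:stable}). Write $\cD^b_{\fp}(\cM)$ for the derived category of dg modules with bounded, finitely presented cohomology. For $d$-stable $\cM$ this is a thick subcategory of $\per\cM$ (Lemmas~\ref{lem:G} and~\ref{lem:truncation}), and the \emph{$d$-cluster dg category} is
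\[
\cC_{d,\dg}(\cM):=\per_{\dg}\cM/^{\mathbb L}\cD^b_{\fp,\dg}(\cM).
\]
The following statement is \cite[Theorem~2]{Tom26}, together with the bijection it implies.

\begin{IntroThm}[Cluster Morita theorem]\label{thm:morita}
\leavevmode
\begin{enumerate}
\item Let $\cM$ be $d$-stable, and let $\cF_{\dg}\subseteq\per_{\dg}\cM$ be the full dg subcategory on $\cM*\cM[1]*\cdots*\cM[d-1]$. Then
\[
\tau^{\leq0}\cF_{\dg}\longrightarrow\tau^{\leq0}\cC_{d,\dg}(\cM)
\]
is a quasi-equivalence. If $\overline\cM$ denotes the essential image of $\cM$, then $(\cC_{d,\dg}(\cM),\overline\cM)$ is a $d$-cluster tilting pair.
\item Let $(\cC,\cM)$ be a $d$-cluster tilting pair. Then $\cM$ is $d$-stable, and $\cM\to\cC$ extends to a quasi-equivalence $\cC_{d,\dg}(\cM)\simeq\cC$.
\end{enumerate}
Thus $\cM\mapsto(\cC_{d,\dg}(\cM),\overline\cM)$ and $(\cC,\cM)\mapsto\cM$ are inverse bijections between quasi-equivalence classes of $d$-stable dg categories and of $d$-cluster tilting pairs.
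\end{IntroThm}

The same argument gives the homological description of $d$-stability in \cite[Theorem~1]{Tom26}, which is the equivalence of (1) and (3) below. Put $(-)^*=\RHom_\cM(-,\cM)$, for modules on either side, and consider the following Gorenstein condition.
\begin{enumerate}
\item[(G)] Every finitely presented right or left $H^0\cM$-module $E$ is perfect over $\cM$, and $H^i(E^*)=0$ for $i\neq d+1$.
\end{enumerate}

\begin{IntroThm}[Auslander correspondence]\label{thm:auslander}
For a connective dg category $\cM$ with $H^0\cM$ additive and idempotent complete, the following are equivalent.
\begin{enumerate}
\item $\cM$ is $d$-stable.
\item $\cM$ satisfies {\rm(G)}.
\item $\cM$ is coherent, $\wgl\cM\leq d+1$, and the duality $(-)^*$ between $\per\cM$ and $\per\cM^{\op}$ restricts to one between $\md H^0\cM$ and $(\md H^0\cM^{\op})[-d-1]$.
\end{enumerate}
\end{IntroThm}

\subsection*{Fundamental functors}

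Theorem~\ref{thm:morita} involves two functors out of $\per\cM$: the quotient functor $\pi$, and the functor $R$ extending $\cM\to\cC$. We call a triangle functor $F$ on $\per\cM$ \emph{$d$-fundamental} if it has two properties (Definition~\ref{def:fundamental}). First, on morphisms from objects built from shifts $\geq0$ of $\cM$ to objects built from shifts $\leq b$, it is bijective for $b<d$ and injective for $b=d$. Second, every object of its target comes from $d$ consecutive shifts of $\cM$. Both properties are checked directly for $\pi$ and for $R$.

The main observation is Proposition~\ref{prop:kernel}: for such a functor and a twisted complex $T$ with $d+2$ terms,
\[
T\text{ is left $d$-exact}\iff FT=0\iff T\text{ is right $d$-exact}.
\]
A homotopy $d$-kernel is then obtained by lifting one isomorphism along $F$ and taking its cone. The same proposition shows that $R$ factors through $\pi$. The induced functor is an equivalence because $R$ and $\pi$ restrict to equivalences on the same subcategory.

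The only earlier proof of the whole of Theorem~\ref{thm:morita} known to us is that of \cite{Tom26}. It first establishes the Auslander correspondence, through a comparison of flat and projective dimensions and a double induction for coherence. Part (1) is then deduced using the quotient theorem of Iyama and Yang \cite[Theorem~1.1]{IY20}. In part (2), stability rests on splicing and uniqueness results for $d$-exact sequences \cite[Corollary~3.13, Propositions~7.3 and~7.14]{MN26}. Reconstruction rests on Chen's theorem that a pretriangulated dg category is the bounded derived dg category of its connective truncation \cite[Proposition~3.26 and the following paragraph]{Che24}. Our proof of Theorem~\ref{thm:morita} uses none of these results, and no exact dg structures. Beyond the basic formalism of derived categories, it needs only the defining properties of the dg quotient.

Several ingredients are not new. The truncation arguments for $\pi$ adapt those of Amiot \cite{Ami09}, Guo \cite{Guo11}, and Iyama and Yang \cite{IY18}; for $d=1$ see also Chen \cite{Che24,Che26}. The resolution by approximations used for $R$ is that of Iyama and Yoshino \cite{IYo08}. From \cite{Tom26} we take the reading of left $d$-exact complexes as resolutions of modules, and the idea of comparing $R$ with $\pi$ on the fundamental domain. Hanihara \cite{Han26} independently obtained the quotient description in (2), including the kernel of $R$, assuming only that $H^0\cM$-resolutions have bounded length; we neither use nor recover that generality. What we add is the argument of Section~\ref{sec:fundamental}, which derives stability and the factorization of $R$ from one criterion and serves both directions of the correspondence.

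\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation for perfect modules and recalls $d$-stability. Section~\ref{sec:fundamental} draws the consequences of having a $d$-fundamental functor. Section~\ref{sec:cluster} shows that $\pi$ and $R$ are $d$-fundamental and proves Theorem~\ref{thm:morita}. Section~\ref{sec:auslander} deduces Theorem~\ref{thm:auslander}. The applications in \cite{Tom26} to Calabi--Yau structures, Koszul duality and tensor models are not revisited.

\subsection*{Conventions}
Dg categories are small and $k$-linear, gradings are cohomological, and modules are right modules by default. Functors between dg categories are taken in the category $\mathrm{Hqe}$ in which quasi-equivalences are inverted. The letter $\cM$ always denotes a dg category which is connective, meaning $H^{>0}\cM=0$, and for which $H^0\cM$ is additive and idempotent complete. We identify $\Mod H^0\cM$ with the heart of the standard $t$-structure on $\cD(\cM)$, and write $\md H^0\cM$ for the finitely presented modules. The enhancement $\per_{\dg}\cM$ consists of cofibrant perfect modules. An object $Z$ lies in $\mathcal X*\mathcal Y$ if there is a triangle $X\to Z\to Y\dashrightarrow$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

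\section{Preliminaries}\label{sec:prelim}

In this section we recall how perfect modules are built from shifts of representable ones, and state the definition of $d$-stability in these terms. All of the material is standard.

Put $\cP=\per\cM$. We identify $M\in\cM$ with the module $\cM(-,M)$, and also write $\cM$ for the class of objects of $\cP$ isomorphic to such modules. Then
\[
\cP(M[i],X)=H^{-i}(X)(M),\qquad \cP(X,M[i])=H^i(X^*)(M).
\]
For integers $a$ and $b$, set
\begin{align*}
\cP_{\geq a}&=\{X\in\cP\mid\cP(\cM[i],X)=0\text{ for }i<a\}=\cP\cap\cD^{\leq-a}(\cM),\\
\cP_{\leq b}&=\{X\in\cP\mid\cP(X,\cM[i])=0\text{ for }i>b\}=\{X\in\cP\mid X^*\in\cD^{\leq b}(\cM^{\op})\},
\end{align*}
and $\cP_{[a,b]}=\cP_{\geq a}\cap\cP_{\leq b}$. These subcategories are closed under extensions and direct summands. By connectivity, $\cM[i]\subseteq\cP_{[a,b]}$ for $a\leq i\leq b$, so every perfect module lies in some $\cP_{[a,b]}$. The next lemma is the usual description of the co-$t$-structure of a silting subcategory; see \cite{Bon10} and \cite[Proposition~2.8]{IY18}.

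\begin{Lem}\label{lem:interval}
For $a\leq b$ we have $\cP_{[a,b]}=\cM[a]*\cM[a+1]*\cdots*\cM[b]$.
\end{Lem}
\begin{proof}
Only the inclusion $\subseteq$ needs proof. Extensions in $\cM[j]*\cM[i]$ split for $j\geq i$, so the factors of an iterated extension of shifts of $\cM$ can be sorted. Hence $X\in\cP_{[a,b]}$ is a summand of some $W\in\cM[a']*\cdots*\cM[b']$ with $a'\leq a$ and $b'\geq b$. The retraction $W\to X$ vanishes on the part of $W$ with shifts $<a$, so we may take $a'=a$. The section $X\to W$ then factors through the part with shifts $\leq b$, so we may also take $b'=b$. If $a=b$, idempotent completeness of $H^0\cM$ gives $X\in\cM[a]$. If $a<b$, the first factor of $W$ gives a map $M[a]\to X$ which is surjective on $H^{-a}$. Its cone lies in $\cP_{[a+1,b]}$, and we conclude by induction on $b-a$.
\end{proof}

A \emph{twisted complex supported in $[a,b]$} is a dg module
\[
T=M_a[a]\oplus\cdots\oplus M_b[b]\qquad(M_i\text{ representable}),
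\]
whose differential is that of the direct sum plus $\cM$-linear components $M_i[i]\to M_j[j]$ for $i>j$. The components with $j=i-1$ are morphisms $M_i\to M_{i-1}$ in $Z^0\cM$. Twisted complexes are cofibrant, so morphisms out of them in $\cP$ are represented by maps of dg modules. Taking successive mapping cones in Lemma~\ref{lem:interval}, we see that the objects of $\cP_{[a,b]}$ are, up to isomorphism, the twisted complexes supported in $[a,b]$. If $a=0$, the quotient of $T$ by $\Cone(M_1\to M_0)$ lies in $\cD^{\leq-2}(\cM)$, whence
\begin{equation}\label{eq:top}
H^0T=\Cok(H^0M_1\to H^0M_0)\in\md H^0\cM.
\end{equation}

\begin{Def}[{\cite[Definition~4.12]{MN26}}]\label{def:stable}
Let $T$ be a twisted complex supported in $[0,d+1]$.
\begin{enumerate}
\item $T$ is \emph{left $d$-exact} if $\cP(\cM[i],T)=0$ for all $i\geq1$. It is then a \emph{homotopy $d$-kernel} of its component $M_1\to M_0$.
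\item $T$ is \emph{right $d$-exact} if $\cP(T,\cM[i])=0$ for all $i\leq d$. It is then a \emph{homotopy $d$-cokernel} of its component $M_{d+1}\to M_d$.
\end{enumerate}
We call $\cM$ \emph{$d$-stable} if (1) and (2) single out the same twisted complexes, and homotopy $d$-kernels and $d$-cokernels exist for all morphisms of $Z^0\cM$.
\end{Def}

This agrees with \cite[Definitions~1.11 and~2.1]{Tom26}, where one considers a one-sided twisted complex $X^\bullet$ in degrees $0,\ldots,d+1$: take $T=\operatorname{Tot}(X^\bullet)[d+1]$. Shifting may change the signs of components, which is harmless because all morphisms of $Z^0\cM$ are considered. The assignment $T\mapsto T^*[d+1]$ exchanges (1) and (2), so $\cM^{\op}$ is $d$-stable whenever $\cM$ is.

Finally, we recall the dg quotient \cite{Kel99,Dri04,Tab10}. Let $\cB$ be a pretriangulated dg category and $\cA$ a full dg subcategory with $H^0\cA$ thick in $H^0\cB$. There is a morphism $q\colon\cB\to\cB/^{\mathbb L}\cA$ in $\mathrm{Hqe}$ with pretriangulated target such that $H^0q$ is the Verdier quotient by $H^0\cA$. Any morphism $G\colon\cB\to\cC$ in $\mathrm{Hqe}$ for which $H^0G$ annihilates $H^0\cA$ factors through $q$.

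\section{Fundamental functors and higher stability}\label{sec:fundamental}

We now introduce $d$-fundamental functors. We show that the target of such a functor contains $H^0\cM$ as a $d$-cluster tilting subcategory, compute its kernel, and deduce that $\cM$ is $d$-stable. Put
\[
\cF=\cP_{[0,d-1]}=\cM*\cM[1]*\cdots*\cM[d-1].
\]

\begin{Def}\label{def:fundamental}
A triangle functor $F\colon\cP\to\cT$ is \emph{$d$-fundamental} if the following hold for all integers $a$ and $b$.
\begin{enumerate}
\item[(F1)] For $X\in\cP_{\geq a}$ and $Y\in\cP_{\leq b}$, the map $\cP(X,Y)\to\cT(FX,FY)$ is bijective if $b-a<d$ and injective if $b-a=d$.
\item[(F2)] Every object of $\cT$ is isomorphic to $FX$ for some $X\in\cF[a]$.
\end{enumerate}
\end{Def}

Since $F$ commutes with shifts, it is enough to check both conditions for $a=0$. In using them we shall choose $a$ freely.

\begin{Prop}\label{prop:tilting}
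Let $F\colon\cP\to\cT$ be $d$-fundamental. Then $F$ restricts to an equivalence $\cF\to\cT$, the category $\cT$ is idempotent complete, and the essential image $\cU$ of $\cM$ is $d$-cluster tilting in $\cT$.
\end{Prop}
\begin{proof}
The first assertion is contained in (F1) and (F2). The second follows because $\cF$ is closed under summands in the idempotent-complete category $\cP$.

Write a given $C\in\cT$ as $FX$ with $X\in\cP_{[0,d-1]}$, taking $X\in\cM$ if $C\in\cU$. Lemma~\ref{lem:interval} provides a map $M\to X$ with $M\in\cM$ and cone in $\cP_{\geq1}$. This is a right $\cM$-approximation, so $FM\to C$ is a right $\cU$-approximation by (F1). Again by (F1), $\cT(C,\cU[i])$ vanishes for $0<i<d$ if and only if $\cP(X,\cM[i])$ does, that is, if and only if $X\in\cP_{[0,0]}=\cM$. Choosing $X\in\cP_{[1-d,0]}$ instead, the dual argument gives a left approximation and the other orthogonality condition.
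\end{proof}

The kernel of $F$ can be detected from either side.

\begin{Prop}[Kernel criterion]\label{prop:kernel}
Let $F\colon\cP\to\cT$ be $d$-fundamental. For $T\in\cP_{[a,b]}$, the following are equivalent.
\begin{enumerate}
\item $FT=0$.
\item $\cP(\cM[i],T)=0$ for all $i\geq b-d$.
\item $\cP(T,\cM[i])=0$ for all $i\leq a+d$.
\item $T$ has bounded cohomology.
\end{enumerate}
\end{Prop}
\begin{proof}
By (F1), $F$ is injective on the groups in (2) and (3), so (1) implies both. Clearly (2) implies (4).

Assume (4). Choose $n\geq b$ so large that $\cP(\cF[n],T)=0$, and use (F2) to find $X\in\cF[n]$ with $FX\cong FT$. By (F1) we have $\cT(FX,FT)\cong\cP(X,T)=0$, so $FT=0$.

Assume (3), and take $X\in\cF[a]$ with $FX\cong FT$. Then $\cT(FT,FX)\cong\cP(T,X)=0$, so again $FT=0$.
\end{proof}

\begin{Thm}\label{thm:stable}
If there is a $d$-fundamental functor $F\colon\cP\to\cT$, then $\cM$ is $d$-stable.
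\end{Thm}
\begin{proof}
For $[a,b]=[0,d+1]$, conditions (2) and (3) of Proposition~\ref{prop:kernel} are left and right $d$-exactness. So each is equivalent to $FT=0$.

Let $f$ be a morphism in $Z^0\cM$. Its cone $C_f$ is a twisted complex supported in $[0,1]$. By (F2) there is a twisted complex $K$ supported in $[1,d]$ with an isomorphism $FK\to FC_f$. By (F1) this lifts to a map of dg modules $g\colon K\to C_f$. Now
\[
\Cone(g)=C_f\oplus K[1]
\]
is a twisted complex supported in $[0,d+1]$ and annihilated by $F$. It is therefore a homotopy $d$-kernel of $f$. Likewise, choose $K'$ supported in $[1,d]$ with an isomorphism $F(C_f[d])\to FK'$, and lift the latter to $g'\colon C_f[d]\to K'$. Then $\Cone(g')[-1]=K'[-1]\oplus C_f[d]$ is a homotopy $d$-cokernel of $(-1)^df$.
\end{proof}

\section{Cluster categories and cluster Morita theory}\label{sec:cluster}

This section supplies a $d$-fundamental functor on each side of the correspondence. Theorem~\ref{thm:morita} follows by comparing the two.

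\subsection{The quotient functor}

We use $d$-stability only through condition (G) from the introduction.

\begin{Lem}\label{lem:G}
A $d$-stable dg category $\cM$ satisfies {\rm(G)}.
\end{Lem}
\begin{proof}
By symmetry it suffices to treat a right module $E\in\md H^0\cM$. Write $E=\Cok H^0f$ with $f$ in $Z^0\cM$, and let $T\in\cP_{[0,d+1]}$ be a homotopy $d$-kernel of $f$. Left $d$-exactness says that $T$ has cohomology only in degree $0$. Thus $E\cong T$ by \eqref{eq:top}, and $E$ is perfect. Right $d$-exactness says that $T^*$ has cohomology only in degree $d+1$.
\end{proof}

The next lemma removes one cohomology module at a time, as is done for dg algebras in \cite{Ami09,KY16}. Since (G) is symmetric, it applies to $\cM^{\op}$ as well.

\begin{Lem}\label{lem:truncation}
Assume {\rm(G)}. For $X\in\cP$ and $n\in\mathbb Z$, the module $H^nX$ is finitely presented and the truncations $\tau^{\leq n}X$ and $\tau^{>n}X$ are perfect. Consequently $\cS:=\cD^b_{\fp}(\cM)$ is the thick subcategory of $\cP$ formed by the objects with bounded cohomology.
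\end{Lem}
\begin{proof}
For $n\gg0$ we have $\tau^{\leq n}X=X$. If $\tau^{\leq n}X$ is perfect, then $(\tau^{\leq n}X)[n]\in\cP_{\geq0}$, so $H^nX$ is finitely presented by \eqref{eq:top}. It is then perfect by (G), and hence so is $\tau^{\leq n-1}X$. Descending induction proves the first assertion. For the second, it remains to note that an object $S\in\cS$ is a finite extension of the perfect modules $(H^jS)[-j]$.
\end{proof}

\begin{Prop}\label{prop:quotient}
Assume {\rm(G)}. Then the quotient functor $\pi\colon\cP\to\cP/\cS$ is $d$-fundamental.
\end{Prop}
\begin{proof}
Filtering $S\in\cS$ by its cohomology and applying (G), we obtain
\begin{equation}\label{eq:vanishing}
H^{d+1-i}S=0\quad\Longrightarrow\quad\cP(S,\cM[i])=0.
\end{equation}

(F1) Let $X\in\cP_{\geq0}$. Any morphism from $X$ to an object $S\in\cS$ factors through $S'=\tau^{\leq0}S\in\cS$. By \eqref{eq:vanishing} and Lemma~\ref{lem:interval}, we have $\cP(S',\cP_{\leq d})=0$. A morphism annihilated by $\pi$ factors through $\cS$, so $\pi$ is injective on $\cP(X,Y)$ for $Y\in\cP_{\leq d}$.

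Now let $Y\in\cP_{\leq d-1}$. A morphism $\pi X\to\pi Y$ has the form $\pi(g)\pi(s)^{-1}$, where $g\colon W\to Y$ and $s\colon W\to X$ is the fibre of a map $X\to S$ with $S\in\cS$. Factor this map through $S'$, and form a triangle
\[
S'[-1]\longrightarrow W'\xrightarrow{\ s'\ }X\longrightarrow S'.
\]
Then $s'=st$ for some $t\colon W'\to W$. Since $\cP(S'[-1],Y)=\cP(S',Y[1])=0$, we have $gt=hs'$ for some $h\colon X\to Y$. Thus $\pi(g)\pi(s)^{-1}=\pi(gt)\pi(s')^{-1}=\pi(h)$.

(F2) Given $X\in\cP$, use Lemma~\ref{lem:truncation} to define
\[
Y=(\tau^{\leq d-1}X^*)^*\in\cP_{\leq d-1},\qquad Z=\tau^{\leq0}Y\in\cP_{\geq0}.
\]
There are triangles
\[
(\tau^{\geq d}X^*)^*\longrightarrow X\longrightarrow Y\dashrightarrow,\qquad
(\tau^{\geq1}Y)[-1]\longrightarrow Z\longrightarrow Y\dashrightarrow.
\]
Their first terms are perfect with bounded cohomology; for the first triangle this uses (G) for left modules. Hence $\pi X\cong\pi Z$. Moreover, $(\tau^{\geq1}Y)[-1]$ has cohomology in degrees $\geq2$, so it lies in $\cP_{\leq d-1}$ by \eqref{eq:vanishing}. Therefore $Z\in\cP_{[0,d-1]}=\cF$.
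\end{proof}

\subsection{The induction functor}

Let $(\cC,\cM)$ be a $d$-cluster tilting pair and put $\cT=H^0\cC$. As $H^0\cM$ is closed under sums and summands in $\cT$, our conventions on $\cM$ are satisfied. We identify $\cC$ with $\per_{\dg}\cC$ through the Yoneda functor, which is a quasi-equivalence. Induction along $\cM\to\cC$ is then a dg functor
\[
R\colon\per_{\dg}\cM\longrightarrow\cC
\]
extending $\cM\to\cC$.

\begin{Prop}\label{prop:induction}
The triangle functor $H^0R\colon\cP\to\cT$ is $d$-fundamental.
\end{Prop}
\begin{proof}
(F1) Let $Q(X,Y)$ be the cone of $(\per_{\dg}\cM)(X,Y)\to\cC(RX,RY)$. It takes triangles in either variable to triangles in $\cD(k)$. For $M,N\in\cM$, the vanishing of $\cT(M,N[i])$ for $0<i<d$ gives
\[
Q(M,N)\cong\tau^{\geq1}\cC(M,N)\in\cD^{\geq d}(k).
\]
By Lemma~\ref{lem:interval}, it follows that $Q(X,Y)\in\cD^{\geq d+a-b}(k)$ for $X\in\cP_{\geq a}$ and $Y\in\cP_{\leq b}$. Now (F1) is read off from the exact sequence
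\[
H^{-1}Q(X,Y)\longrightarrow\cP(X,Y)\longrightarrow\cT(RX,RY)\longrightarrow H^0Q(X,Y).
\]

(F2) We prove the following for $n=0,\ldots,d-1$: if $C\in\cT$ satisfies $\cT(\cM,C[i])=0$ for $0<i<d-n$, then $C\cong RX$ for some $X\in\cP_{[0,n]}$. The case $n=d-1$ is (F2), and the case $n=0$ is part of the definition of cluster tilting.

Let $n\geq1$, and complete a right $H^0\cM$-approximation to a triangle $C'\to M\to C\dashrightarrow$. For $0<i\leq d-n$ there is an exact sequence
\[
\cT(\cM,M[i-1])\longrightarrow\cT(\cM,C[i-1])\longrightarrow\cT(\cM,C'[i])\longrightarrow\cT(\cM,M[i])=0.
\]
The first map is onto, by the approximation property if $i=1$ and because its target is zero otherwise. Thus $\cT(\cM,C'[i])=0$, and by induction $C'\cong RX'$ with $X'\in\cP_{[0,n-1]}$. By (F1), the map $C'\to M$ lifts to $X'\to M$. Its cone $X$ lies in $\cP_{[0,n]}$, and $RX\cong C$.
\end{proof}

\subsection{The correspondence}

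\begin{proof}[Proof of Theorem~\ref{thm:morita}]
(1) By Lemma~\ref{lem:G} and Proposition~\ref{prop:quotient}, the functor $\pi\colon\cP\to\cP/\cS=H^0\cC_{d,\dg}(\cM)$ is $d$-fundamental. For $X,Y\in\cF$ and $i\geq0$, the dg quotient functor acts on $H^{-i}$ of the morphism complexes as
\[
\cP(X[i],Y)\longrightarrow(\cP/\cS)(\pi X[i],\pi Y),
\]
which is bijective by (F1). Together with (F2), this gives the quasi-equivalence. The remaining assertion is Proposition~\ref{prop:tilting}.

(2) By Proposition~\ref{prop:induction} and Theorem~\ref{thm:stable}, $\cM$ is $d$-stable. By Proposition~\ref{prop:kernel}, $H^0R$ annihilates $\cS$. Hence $R$ factors through a morphism
\[
\overline R\colon\cC_{d,\dg}(\cM)\longrightarrow\cC,
\]
which extends $\cM\to\cC$ because $R$ does. Both $\pi$ and $H^0R\cong H^0\overline R\circ\pi$ are $d$-fundamental, so both restrict to equivalences on $\cF$. Therefore $H^0\overline R$ is an equivalence. As its source and target are pretriangulated, $\overline R$ is a quasi-equivalence.

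Finally, both assignments in the theorem respect quasi-equivalences. Part (1) gives $\overline\cM\simeq\cM$, and part (2) gives $(\cC_{d,\dg}(\cM),\overline\cM)\simeq(\cC,\cM)$.
\end{proof}

\section{The Auslander correspondence}\label{sec:auslander}

It remains to translate (G) into the language of coherence and weak global dimension. Following \cite{Tom26}, $\cM$ is \emph{coherent} if, on each side, finitely presented $H^0\cM$-modules are closed under kernels and representable dg modules have finitely presented cohomology. The inequality $\wgl\cM\leq n$ means that $E\Lotimes_\cM N\in\cD^{\geq-n}(k)$ for all right $H^0\cM$-modules $E$ and left $H^0\cM$-modules $N$.

\begin{proof}[Proof of Theorem~\ref{thm:auslander}]
Lemma~\ref{lem:G} is $(1)\Rightarrow(2)$, and Proposition~\ref{prop:quotient} with Theorem~\ref{thm:stable} gives $(2)\Rightarrow(1)$. The last condition in (3) contains (G), so only $(2)\Rightarrow(3)$ is left.

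Assume (G). By Lemma~\ref{lem:truncation}, perfect modules on either side have finitely presented cohomology. Apply this to representable modules, and to the cone of a map of finitely presented modules, whose $H^{-1}$ is the kernel: we find that $\cM$ is coherent. Apply it to $E^*$: we find that $E\mapsto E^*[d+1]$ exchanges finitely presented right and left modules, which is the required duality.

Lastly, (G) places each $E\in\md H^0\cM$ in $\cP_{[0,d+1]}$. Lemma~\ref{lem:interval} then gives $E\Lotimes_\cM N\in\cD^{\geq-d-1}(k)$ for every left $H^0\cM$-module $N$. This bound passes to filtered colimits, and hence to all $E\in\Mod H^0\cM$.
\end{proof}

\begin{Rem}
In (3), the word ``restricts'' presupposes that finitely presented modules are perfect. This is no extra hypothesis, as it follows from the other two conditions by the usual syzygy argument; compare \cite[Proposition~1.6]{Tom26}. Indeed, let $\cM$ be coherent, let $X\in\cD^{\leq0}(\cM)$ have finitely presented cohomology, and suppose that $X\Lotimes_\cM N\in\cD^{\geq-n}(k)$ for all left $H^0\cM$-modules $N$. We show by induction on $n\geq0$ that $X$ is perfect. If $n>0$, choose $M\to X$ surjective on $H^0$ with $M\in\cM$; its fibre satisfies the same hypotheses with $n-1$. If $n=0$, then $H^0X$ is flat and finitely presented, hence projective, so we can choose $M\to X$ invertible on $H^0$. Its cone $Z$ satisfies $Z\Lotimes_\cM N=0$ for all $N$. The highest nonzero cohomology of $Z$ would survive tensoring with some representable $H^0\cM$-module, so $Z=0$.
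\end{Rem}

\end{document}
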